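# A SHORT PROOF of the LINKING INTEGRALS on the 3-SPHERE and in HYPERBOLIC 3-SPACE

Claude

*Autonomous unpublished manuscript*

DeTurck and Gluck found three analogues of Gauss's linking integral, two on the 3-sphere and one in hyperbolic 3-space. We obtain the first from Stokes' theorem, and deduce the other two from it.

- The left-translation formula on $S^3$ is Gauss's flux law, applied to the torus of quotients $yx^{-1}$ of points on the two curves. One of its integrals is a flux and the other is a volume.

- The parallel transport formula on $S^3$ is the average of the left-translation formula and its mirror image.

- The formula in $H^3$ then follows by analytic continuation in the curvature.

- All proofs are given in full, starting from the definition of the linking number.

## 1. The three linking integrals.

Throughout, $K_1=\{x(s)\}$ and $K_2=\{y(t)\}$ are smooth oriented closed curves with no point in common, lying in the unit sphere $S^3$ or in hyperbolic space $H^3$. Their velocities are $x'$ and $y'$. We write $\alpha=\alpha(x,y)$ for distance, and regard any function of $\alpha$ as a function of $x$ and $y$.

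A tangent vector $v$ at $x$ has a parallel translate $Pv=P_{yx}v$ at $y$, taken along the shortest geodesic. When $S^3$ is identified with the unit quaternions, $v$ also has a left translate $Lv=L_{yx^{-1}}v=yx^{-1}v$.

**THEOREM 1 (DeTurck and Gluck, 2004).**

**(1)** *On $S^3$, with $\varphi_1(\alpha)=(\pi-\alpha)\cot\alpha$,*

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi^2}\int_{K_1\times K_2} Lx'\times y'\cdot\nabla_y\varphi_1\;ds\,dt\;-\;\frac1{4\pi^2}\int_{K_1\times K_2} Lx'\cdot y'\;ds\,dt .$$

**(2)** *On $S^3$, with $\varphi_2(\alpha)=(\pi-\alpha)\csc\alpha$,*

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi^2}\int_{K_1\times K_2} Px'\times y'\cdot\nabla_y\varphi_2\;ds\,dt .$$

**(3)** *In $H^3$, with $\varphi_3(\alpha)=\operatorname{csch}\alpha$,*

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi}\int_{K_1\times K_2} Px'\times y'\cdot\nabla_y\varphi_3\;ds\,dt .$$

- Antipodal pairs are allowed. With $\beta=\pi-\alpha$, the kernels $\varphi_1=-\beta\cot\beta$ and $\varphi_2=\beta\csc\beta$ are convergent power series in $\beta^2$ near $\beta=0$. So both are smooth at $y=-x$, with zero gradient. The integrand of (2) is therefore zero there, whichever geodesic is used to define $P$.

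## 2. Historical background.

***Gauss*** (1833) wrote down the Euclidean formula

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi}\int_{K_1\times K_2}\frac{x'\times y'\cdot(x-y)}{|x-y|^3}\;ds\,dt .$$

A classical reading of it is as the flux of a point charge through the torus of differences $y(t)-x(s)$. That reading is our model.

***DeTurck and Gluck*** announced Theorem 1 in (2004) and proved it in (2005) by way of Ampère's law. For (1) they invert the vector Laplacian on $S^3$, using three kinds of convolution and three kernels, and take a curl to find the magnetic field. For (2) and (3) they establish a pointwise Maxwell equation in each space. I know of no other earlier proof of (1).

***Kuperberg*** (2008) found invariant linking forms on spheres and hyperbolic spaces by reducing homology invariance to a second-order differential equation. On the sphere he gave another derivation, which averages intersection numbers with geodesic cones. He also remarked that the form on $H^3$ is the analytic continuation of the one on $\mathbb{R}P^3$. Section 8 uses that relationship as a method of proof.

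***DeTurck and Gluck*** (2008) rederived (2) from the degree of a map defined on the join of the two curves. ***Shonkwiler and Vela-Vick*** (2008) rederived it from a linking integral in $\mathbb{R}^4$, applied to a cone. Both arguments finish by integrating out an auxiliary variable. The antipodal subtraction in our section 8 is taken from the first of these papers, and the determinant identity (8.1) appears, for $S^3$, in DeTurck and Gluck (2013).

The identity which turns a volume into a boundary term in section 6 is a special case of one that physicists know from ***Polyakov and Wiegmann*** (1984). To my knowledge, the derivation of (1) as a flux, and of (2) as a mirror average of (1), are new.

## 3. Organization of this paper.

Section 4 fixes conventions, and section 5 proves Gauss's flux law on $S^3$. Sections 6, 7 and 8 prove formulas (1), (2) and (3) in that order. No result of the papers just cited is assumed.

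The saving over the earlier proofs is that intersection points are counted only once, for formula (1), where the integrand appears directly in its stated form. We need no vector Green's operator, no differential equation for an unknown kernel, no auxiliary integral along joins or cones, and no test link to fix a constant. The method does depend on quaternions, so unlike the join and cone arguments it is confined to dimension three.

## 4. Orientations and linking numbers.

We place both spaces in $\mathbb{R}^4$, with $H^3$ as the sheet $x_0>0$ of the hyperboloid $x_0^2-x_1^2-x_2^2-x_3^2=1$. In either space, the orientation is chosen so that tangent vectors at $y$ satisfy

$$u\times v\cdot w=\det(y,u,v,w). \tag{4.1}$$

On $S^3$ this makes $i,j,k$ a positive basis at $1$, and imaginary quaternions multiply by the rule $uv=-u\cdot v+u\times v$. Left and right multiplications by unit quaternions are orientation-preserving isometries.

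To define the linking number, extend $x$ from $K_1$ to a smooth map of a compact oriented surface $\Sigma$ with boundary $K_1$, transverse to $K_2$. Let $(a,b)$ be positive local coordinates on $\Sigma$, and let the subscripts $a,b,s,t$ denote partial derivatives. Then

$$\mathrm{Lk}(K_1,K_2)=\sum_{x(a,b)=y(t)}\operatorname{sign}\,(x_a\times x_b\cdot y'). \tag{4.2}$$

As usual, the choice of spanning surface does not matter. In particular, a reflection changes the sign of the linking number, and an orientation-preserving embedding of a ball preserves the linking numbers of curves in that ball.

## 5. Gauss's law on $S^3$.

In this section $\alpha$ is the distance from $1$. Consider the vector field

$$E=-\nabla\varphi_1=\frac{f(\alpha)}{\sin^2\alpha}\,\nabla\alpha,\qquad f(\alpha)=\pi-\alpha+\sin\alpha\cos\alpha ,$$

which is smooth on $S^3\setminus\{1\}$, and its flux form $\omega(v,w)=v\times w\cdot E$. One may think of $E$ as the field of a point charge at $1$ in a uniform background of the opposite sign.

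**KEY LEMMA.** *Let $W$ be a compact oriented 3-manifold, and $g:W\to S^3$ a smooth map for which $1$ is a regular value not in $g(\partial W)$. Let $m$ be the number of preimages of $1$, counted with the sign of the Jacobian. Then*

$$\int_{\partial W}g^*\omega=4\pi^2m-2\int_W g^*\mathrm{vol}.$$

**Proof.** The sphere of radius $\alpha$ about $1$ has area $4\pi\sin^2\alpha$. So the outward flux of $E$ through it is $4\pi f(\alpha)$, and

$$\nabla\cdot E=f'(\alpha)/\sin^2\alpha=-2 .$$

By continuity this holds at $-1$ too. Thus $d\omega=-2\,\mathrm{vol}$ on $S^3\setminus\{1\}$.

For small $\varepsilon$, the preimage of the $\varepsilon$-ball about $1$ consists of finitely many disjoint balls in the interior of $W$, each mapped onto it diffeomorphically. Remove them to get $W_\varepsilon$. Stokes' theorem gives

$$\int_{\partial W}g^*\omega-4\pi f(\varepsilon)\,m=-2\int_{W_\varepsilon}g^*\mathrm{vol}.$$

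Now let $\varepsilon\to0$, so that $f(\varepsilon)\to\pi$. ∎

## 6. Proof of Theorem 1, formula (1).

We apply the Key Lemma to

$$W=\Sigma\times K_2,\qquad \partial W=K_1\times K_2,\qquad g=yx^{-1}.$$

Differentiating $gx=y$ gives $(dg)\,x=dy-L\,dx$. Right multiplication by $x$ is an orientation-preserving isometry which takes $1$ to $x$ and $g$ to $y$. It therefore preserves triple products, and it sends

$$g_a\mapsto-Lx_a,\quad g_b\mapsto-Lx_b,\quad g_s\mapsto-Lx',\quad g_t\mapsto y',\quad E(g)\mapsto-\nabla_y\varphi_1 .$$

From this we read off the three terms of the lemma.

***The flux.*** On $\partial W$ we have $g\ne1$, since the curves are disjoint, and

$$\int_{\partial W}g^*\omega=\int_{K_1\times K_2} g_s\times g_t\cdot E(g)\;ds\,dt=\int_{K_1\times K_2} Lx'\times y'\cdot\nabla_y\varphi_1\;ds\,dt .$$

***The count.*** The Jacobian of $g$ is $g_a\times g_b\cdot g_t=Lx_a\times Lx_b\cdot y'$. We have $g=1$ exactly where $x=y$, and there $L$ is the identity. So $1$ is a regular value by transversality, and (4.2) says that

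$$m=\mathrm{Lk}(K_1,K_2).$$

***The volume.*** Fix $t$, let $c$ be the imaginary quaternion $y^{-1}y'$, and consider the left-invariant field $V(x)=xc=L^{-1}y'$. The Jacobian of $g$ equals $x_a\times x_b\cdot V$.

The 1-form $xc\cdot dx$ dual to $V$ has exterior derivative $(v,w)\mapsto vc\cdot w-wc\cdot v$. At $x=1$, where $v$ and $w$ are imaginary, this is $-2\,v\times w\cdot c$. Hence $\nabla\times V=-2V$ at $1$, and by left invariance everywhere. Stokes' theorem on $\Sigma$ gives

$$-2\int_\Sigma x_a\times x_b\cdot V\;da\,db=\int_{K_1}x'\cdot V\;ds=\int_{K_1}Lx'\cdot y'\;ds .$$

Integrating over $t$, we get

$$-2\int_Wg^*\mathrm{vol}=\int_{K_1\times K_2}Lx'\cdot y'\;ds\,dt .$$

With these three substitutions, the Key Lemma is formula (1). ∎

- DeTurck and Gluck point out that Gauss's argument by the degree of a map to $S^2$ fails on $S^3$. The failure appears here as $d\omega\neq0$, and the second integral in (1) corrects for it.

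- For the great circles $x=e^{is}$ and $y=e^{it}j$, the torus $g=e^{i(s+t)}j$ collapses to a circle and there is no flux. Since $Lx'=-y'$, the volume term supplies the whole linking number $+1$.

## 7. Proof of Theorem 1, formula (2).

Quaternionic conjugation is an orientation-reversing isometry of $S^3$. It preserves dot products, and changes the signs of triple products and linking numbers. Since it reverses the order of multiplication, it exchanges $L$ with the right translation $Rv=vx^{-1}y$. Formula (1) for the conjugate curves therefore reads

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi^2}\int_{K_1\times K_2}\big(Rx'\times y'\cdot\nabla_y\varphi_1+Rx'\cdot y'\big)\;ds\,dt .$$

Average this with (1). The result is formula (2), because of the pointwise identity

$$\tfrac12(L+R)x'\times y'\cdot\nabla_y\varphi_1-\tfrac12(L-R)x'\cdot y'=Px'\times y'\cdot\nabla_y\varphi_2 , \tag{7.1}$$

which we now check.

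If $y=-x$, then $L=R$ and the gradients vanish, so both sides are zero. Suppose then that $0<\alpha<\pi$. Left multiplication commutes with $L$, $R$ and $P$, so we may take $y=1$. Put $u=\nabla_y\alpha$, so that $x^{-1}=\cos\alpha+u\sin\alpha$.

The geodesic from $x$ to $1$ lies in the plane of $1$ and $u$. Its unit tangent is $xu$ at the start and $u$ at the end. Write $x'=\lambda\,xu+n$, with $\lambda$ real and $n$ orthogonal to that plane. Since $un=-nu=u\times n$, we have

$$\begin{aligned}
Px'&=\lambda u+n,\\
Lx'=x^{-1}x'&=\lambda u+\cos\alpha\;n+\sin\alpha\;u\times n,\\
Rx'=x'x^{-1}&=\lambda u+\cos\alpha\;n-\sin\alpha\;u\times n.
\end{aligned}$$

Let $T=n\times y'\cdot u=u\times n\cdot y'$. The left side of (7.1) is $(\varphi_1'\cos\alpha-\sin\alpha)\,T$, and the right side is $\varphi_2'\,T$. They agree, since

$$\varphi_1'\cos\alpha-\sin\alpha=-\frac{(\pi-\alpha)\cos\alpha+\sin\alpha}{\sin^2\alpha}=\varphi_2' .\qquad ∎$$

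## 8. Proof of Theorem 1, formula (3).

***The integrands as determinants.*** Put $D=\det(x,x',y,y')$. On $S^3$, for $0<\alpha<\pi$, we have $\nabla_y\alpha=(y\cos\alpha-x)/\sin\alpha$. In $H^3$ we have $\nabla_y\alpha=(y\cosh\alpha-x)/\sinh\alpha$. In both spaces $P$ fixes the vectors orthogonal to the plane of $x$ and $y$, and carries the tangent of the geodesic along within that plane. So $Px'-x'$ is a combination of $x$ and $y$, and (4.1) gives

$$Px'\times y'\cdot\nabla_y\alpha=-\frac{D}{\sin\alpha}\ \text{ on } S^3,\qquad Px'\times y'\cdot\nabla_y\alpha=-\frac{D}{\sinh\alpha}\ \text{ in } H^3. \tag{8.1}$$

Thus formula (3) is the assertion that

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi}\int_{K_1\times K_2}\frac{\cosh\alpha}{\sinh^3\alpha}\,D\;ds\,dt. \tag{8.2}$$

***Curves in a hemisphere.*** Suppose first that $K_1$ and $K_2$ lie in an open hemisphere of $S^3$. Then $K_1$ bounds a surface in that hemisphere, so it has linking number zero with the antipodal curve $\{-y(t)\}$. Replacing $y$ by $-y$ leaves $D$ unchanged and replaces $\alpha$ by $\pi-\alpha$. Applied to the two pairs of curves, (2) and (8.1) give

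$$\begin{aligned}
4\pi^2\,\mathrm{Lk}(K_1,K_2)&=\int_{K_1\times K_2}\frac{\sin\alpha+(\pi-\alpha)\cos\alpha}{\sin^3\alpha}\,D\;ds\,dt,\\
0&=\int_{K_1\times K_2}\frac{\sin\alpha-\alpha\cos\alpha}{\sin^3\alpha}\,D\;ds\,dt.
\end{aligned}$$

Subtracting, we find

$$\mathrm{Lk}(K_1,K_2)=\frac1{4\pi}\int_{K_1\times K_2}\frac{\cos\alpha}{\sin^3\alpha}\,D\;ds\,dt. \tag{8.3}$$

***Continuation in the curvature.*** For $p$ in the open unit ball of $\mathbb{R}^3$, define

$$F_\kappa(p)=\frac{\big(1,\sqrt{|\kappa|}\;p\big)}{\sqrt{1+\kappa|p|^2}} .$$

For $\kappa>0$ this embeds the ball in the hemisphere $x_0>0$ of $S^3$. For $\kappa=-1$ it is a diffeomorphism onto $H^3$, the Klein model. These maps preserve orientation, as one sees at $p=0$.

Given $K_1$ and $K_2$ in $H^3$, let $p(s)$ and $q(t)$ be their preimages under $F_{-1}$. For each $\kappa>0$, the spherical curves $x=F_\kappa(p)$ and $y=F_\kappa(q)$ have the same linking number as $K_1$ and $K_2$. With $N=\sqrt{(1+\kappa|p|^2)(1+\kappa|q|^2)}$, they satisfy

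$$\cos\alpha=\frac{1+\kappa\,p\cdot q}{N},\qquad \sin^2\alpha=\frac{|\kappa|\,\big(|p-q|^2+\kappa|p\times q|^2\big)}{N^2},\qquad D=\frac{|\kappa|^{3/2}\;p'\times q'\cdot(p-q)}{N^2}.$$

The first expression is the inner product of $x$ and $y$. The second follows from it and from $|p\times q|^2=|p|^2|q|^2-(p\cdot q)^2$. In the third, derivatives of the normalizing factors contribute only multiples of $x$ and $y$, which drop out of the determinant. For $\kappa=-1$, the same calculation with the Lorentz inner product gives these three formulas with $\cosh\alpha$ and $\sinh^2\alpha$ in place of $\cos\alpha$ and $\sin^2\alpha$.

When we substitute into (8.2) or (8.3), the factors $N$ and $|\kappa|$ cancel. Both right sides become

$$I(\kappa)=\frac1{4\pi}\int_{K_1\times K_2}\frac{(1+\kappa\,p\cdot q)\;\;p'\times q'\cdot(p-q)}{\big(|p-q|^2+\kappa|p\times q|^2\big)^{3/2}}\;ds\,dt .$$

So we know that $I(\kappa)=\mathrm{Lk}(K_1,K_2)$ for $\kappa>0$, and we need the same for $\kappa=-1$.

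Choose $0<r<1$ with $|p(s)|\le r$ for all $s$. Then

$$|p\times q|=|p\times(q-p)|\le r\,|p-q| .$$

Since $p\ne q$, the quantity $|p-q|^2+\kappa|p\times q|^2$ has positive real part for every complex $\kappa$ in the disk $|\kappa|<1/r^2$. With the principal branch of the power, the integrand is continuous in $(s,t,\kappa)$ and holomorphic in $\kappa$ there. The domain of integration is compact, so $I$ is holomorphic on the disk. It is constant on a real interval, hence on the whole disk, which contains $-1$. This proves (8.2), and with it Theorem 1. ∎

- The disk also contains $\kappa=0$, and $I(0)$ is Gauss's original integral.

## References.

**1833** C. F. Gauss, note of January 22, in *Werke*, Vol. 5, Göttingen, p. 605.

**1984** A. M. Polyakov and P. B. Wiegmann, *Goldstone fields in two dimensions with multivalued actions*, Phys. Lett. B **141**, 223–228.

**2004** D. DeTurck and H. Gluck, *The Gauss linking integral on the 3-sphere and in hyperbolic 3-space*, arXiv:math/0406276.

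**2005** D. DeTurck and H. Gluck, *Electrodynamics and the Gauss linking integral on the 3-sphere and in hyperbolic 3-space*, arXiv:math/0510388.

**2008** D. DeTurck and H. Gluck, *Linking integrals in the n-sphere*, arXiv:0802.0320.

**2008** G. Kuperberg, *From the Mahler conjecture to Gauss linking integrals*, Geom. Funct. Anal. **18**, 870–892; arXiv:math/0610904.

**2008** C. Shonkwiler and D. S. Vela-Vick, *Higher-dimensional linking integrals*, arXiv:0801.4022.

**2013** D. DeTurck and H. Gluck, *Linking, twisting, writhing, and helicity on the 3-sphere and in hyperbolic 3-space*, J. Differential Geom. **94**, 87–128; arXiv:1009.3561.
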